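\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
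\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fz}{\mathfrak z}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Averaging for degenerate stochastic perturbations]{Averaging for degenerate stochastic perturbations of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\eps$-small stochastic perturbations of integrable equations in $\R^d\times\T^n$ and in $\R^{2n}$. Huang, Kuksin and Piatnitski proved that for a uniformly elliptic noise the actions of solutions converge in law, in the slow time, to those of an effective equation. We remove the ellipticity. For an arbitrary locally Lipschitz noise the convergence holds in measure with respect to the initial point. It holds at a given non-resonant initial point if the noise is elliptic, or satisfies H\"ormander's condition, at a single point of the initial torus. For analytic frequencies and noise we find a necessary and sufficient condition on the noise in the actions under which it holds at all initial points, whatever the other terms of the perturbation are. We also prove that the averaged equation for the actions has a unique weak solution, treat a chain of anharmonic oscillators with thermostats only at its ends, and obtain convergence uniformly in time in the mixing case.
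\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and problems.}
We deal with two classes of integrable equations. The first is
\begin{equation}\label{int1}
\dot I=0,\quad \dot\f=W(I),\qquad x=(I,\f)\in\R^d\times\T^n,
\end{equation}
and the second is
\begin{equation}\label{int2}
\dot\bv_k=W_k(I)\bv_k^\perp,\quad I_k=\tfrac12|\bv_k|^2,\qquad x=(\bv_1,\dots,\bv_n)\in\R^{2n}.
\end{equation}
We write both as $\dot x=V(x)$, $x\in M$. Adding a drift of order $\eps$ and a noise of order $\sqrt\eps$, and passing to the slow time $\tau=\eps t$, we get
\begin{equation}\label{main}
dx=\big(\eps^{-1}V(x)+P(x)\big)d\tau+\sum_{j=1}^mB_j(x)\,d\beta_j(\tau).
\end{equation}
Here the $\beta_j$ are independent standard real Wiener processes, and the vector fields $B_j$ are the columns of a matrix $B$. All coefficients are locally Lipschitz. The averaging principle predicts that
\begin{equation}\label{conv}
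\cD\, I(x^\eps(\cdot))\rightharpoonup\cD\, I(x^0(\cdot))\quad\text{as }\eps\to0,
\end{equation}
where $\cD$ denotes the law, $x^\eps$ solves \eqref{main}, and $x^0$ solves the effective equation \eqref{eff} with the same initial point.

Huang, Kuksin and Piatnitski \cite[Theorems 4.3 and 8.6]{HKP} proved \eqref{conv} under Anosov's non-resonance condition on $W$, certain growth and moment bounds, and \emph{uniform ellipticity}. For \eqref{int1} the ellipticity is required of the noise in the actions, and for \eqref{int2} of the whole noise. A local result for \eqref{int1} was obtained earlier by Freidlin and Wentzell \cite{FW}. Ellipticity is what prevents solutions from being captured by resonances, and the later account \cite{Kuk} keeps this hypothesis. Degenerate noises are treated in \cite{HK}, but for constant $W$, where the question of capture does not arise.

Two problems were left open by these works. The first is to treat degenerate noise. It is raised in \cite[Example 6.3]{HKP} in connection with chains of oscillators in which only the two end particles are forced. The second concerns the averaged equation for the actions of \eqref{int2}. Its coefficients have square-root singularities on $\p\R^n_+$, and uniqueness of its solutions was known only in special cases; see \cite[Remark 6.5]{HKP}, \cite[Section 2]{Kuk} and \cite[Section 2.2]{GKL}.

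\subsection{The results.}
Throughout, the growth and moment bounds are replaced by the assumption that the effective equation does not explode. In Section~\ref{s_tight} we solve the second problem. Theorem~\ref{t_unique} states that the averaged equation has a unique weak solution, for any locally Lipschitz $P$ and $B$.

In Sections~\ref{s_any} and~\ref{s_point} we assume Anosov's condition. Theorem~\ref{t_any} states that, \emph{with no non-degeneracy assumption on the noise}, \eqref{conv} holds in measure with respect to the initial point. For $B=0$ this is Anosov's theorem \cite[Section 6.1]{AKN}. Already in that case convergence in measure cannot be improved to convergence almost everywhere, by an example of Neishtadt (see \cite{BK}). Versions of Anosov's theorem for fast-slow stochastic systems were given by Kifer \cite{Kif}.

Theorem~\ref{t_point} shows that very little noise is needed for \eqref{conv} to hold at a given initial point. It suffices that \emph{each unperturbed trajectory on the initial torus contains one point} at which either the noise is elliptic, or the coefficients are smooth and $V,B_1,\dots,B_m$ satisfy H\"ormander's condition. If the torus is non-resonant, one such point on it is enough. Elsewhere the noise may vanish, even near all the resonances which the solution later crosses. This contains \cite[Theorem 8.6]{HKP}. For analytic systems with R\"ussmann non-degenerate frequencies it is enough that the initial torus is non-resonant and the \emph{averaged} diffusion of the actions is non-degenerate there (Corollary~\ref{c_russ}).

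In Section~\ref{s_trap} we ask for the weakest condition on the noise in the actions which gives \eqref{conv} at all initial points, for every drift and every noise in the angles. This is the role played by ellipticity in \cite[Theorem 4.3]{HKP}. For analytic $W$ and $B$, Theorem~\ref{t_trap} gives the exact answer: \emph{it is necessary and sufficient that there are no traps}. A trap is a manifold of resonant tori, each of which carries an unperturbed trajectory along which the noise is tangent to the manifold. A noise of rank one may have no traps, in any dimension. For Lipschitz coefficients Proposition~\ref{p_lip} gives a sufficient condition which contains \cite[Theorem 4.3]{HKP}.

If the noise in the angles is fixed as well, the natural guess is that averaging holds everywhere when no leaf of the Lie algebra generated by $V,B_1,\dots,B_m$ lies in a resonance. Example~\ref{e_counter}, in which the initial point converges as $\eps\to0$, shows that this is false. We do not have a criterion for that problem.

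In Section~\ref{s_chain} we prove \eqref{conv}, at every initial point, for a chain of hard anharmonic oscillators with Langevin thermostats at its ends. Chains of harmonic oscillators with a thermostat at every site were averaged by Dymov \cite{Dym}. Section~\ref{s_mix} extends the uniform in time convergence of \cite[Theorem 10.4]{HKP} to degenerate noise.

\medskip
\noindent{\it On the proofs.}
We describe the limits by occupation measures, as in Kurtz \cite{Kur1}. The uniqueness proof lifts one-dimensional distributions rather than paths, in the spirit of his Markov mapping theorem \cite{Kur2}. It replaces the lifting construction of \cite[Section 8]{HKP}. Theorem~\ref{t_any} rests on Anosov's idea that the fast flow preserves volume, which we use through an energy estimate of the kind found in \cite{LL}. Theorem~\ref{t_point} uses a Moser iteration. Hypoelliptic Moser iterations which are uniform in a small parameter are due to Bedrossian and Liss \cite{BL}. Our noise may be absent on most of the torus, so we stop the iteration after about $\log(1/\eps)$ steps, and before each step let the fast flow bring the solution back to the noisy region.

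\medskip
\noindent{\it Notation.}
We write $\mu(f)=\int f\,d\mu$ and denote by $\|\cdot\|_p$ the norm in $L^p(M)$ with respect to Lebesgue measure. The dual-Lipschitz distance $\|\mu-\nu\|_L^*$ is the supremum of $|\mu(f)-\nu(f)|$ over all $f$ with $\operatorname{Lip}f+\sup|f|\le1$. It metrises weak convergence. Vector fields are identified with first-order differential operators, and $\nabla_ab$ is the derivative of a field $b$ along a field $a$. Constants do not depend on $\eps\in(0,1]$.

\section{Problem setup}\label{s_setup}

In case \eqref{int2} we set $d=n$. In both cases $I:M\to\R^d$ is a proper map. Its fibres $M_J=I^{-1}(J)$ are the orbits of the action $\Phi_\theta$ of $\T^n$ by shifts of the angles. The differential $O_\theta$ of $\Phi_\theta$ is a constant orthogonal matrix, and the generators $\p_{\f_k}$ of the action are smooth fields on $M$. The field $V=\sum W_k(I)\p_{\f_k}$ has the flow $g^tx=\Phi_{tW(I(x))}x$, which preserves Lebesgue measure. By a \emph{trajectory} we always mean a trajectory of $g^t$.

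For $k\in\Z^n\setminus\{0\}$ let $\cR_k$ be the set of $J\in I(M)$ with $k\cdot W(J)=0$. In case \eqref{int2} we require in addition that $J_l>0$ whenever $k_l\ne0$. Points of $\cR=\bigcup_k\cR_k$ and the tori over them are called \emph{resonant}. On a non-resonant torus all trajectories are dense, and Haar measure is the only invariant probability measure. \emph{Anosov's condition} says that each set $\{k\cdot W=0\}$, $k\neq0$, has zero Lebesgue measure.

Let $L=P\cdot\nabla+\frac12\tr(BB^t\nabla^2)$, so that \eqref{main} has the generator $L_\eps=\eps^{-1}V+L$. The noise in the actions is the $d\times m$ matrix $\Psi=dI\,B$. Denote by $\lan f\ran$ the average of a function $f$ over the action of $\T^n$, with the normalised measure $d\theta$. The \emph{averaged equation} is
\begin{equation}\label{aver}
dJ=\lan LI\ran(J)\,d\tau+\lan\Psi\Psi^t\ran^{1/2}(J)\,dw,\qquad J\in I(M).
\end{equation}
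The \emph{effective equation} of \cite{HKP} is
\begin{equation}\label{eff}
dx=\bar P(x)\,d\tau+X(x)^{1/2}dw,
\end{equation}
\[
\bar P(x)=\int O_\theta^{-1}P(\Phi_\theta x)\,d\theta,\qquad
X(x)=\int O_\theta^{-1}(BB^t)(\Phi_\theta x)\,O_\theta\,d\theta .
\]
Here $w$ stands for standard Wiener processes of suitable dimensions. The generator of \eqref{eff} is $\bar Lf=\int\big(L(f\circ\Phi_{-\theta})\big)\circ\Phi_\theta\,d\theta$. It commutes with the action, and $\bar L(F\circ I)=\lan L(F\circ I)\ran$. So the actions of a solution of \eqref{eff} form a weak solution of \eqref{aver}.

\begin{lemma}\label{l_lip}
The coefficients of \eqref{eff} are locally Lipschitz. In case \eqref{int1} so are those of \eqref{aver}.
\end{lemma}

\begin{proof}
Only the square roots need attention. We have $X=G^*G$, where $G(x)$ sends a vector $\xi$ to the function $\theta\mapsto B(\Phi_\theta x)^tO_\theta\xi$ in $L^2(\T^n;\R^m)$. The operator $G(x)$ is locally Lipschitz in $x$ in the Hilbert--Schmidt norm. It remains to use the inequality $\||G|-|G'|\|_{HS}\le\sqrt2\,\|G-G'\|_{HS}$ of \cite{AY}, where $|G|=(G^*G)^{1/2}$. The argument for \eqref{aver} is the same.
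\end{proof}

The following assumption is in force in the whole paper.

\begin{assumption}\label{a_main}
The maps $W,P,B$ are locally Lipschitz, and solutions of \eqref{eff} do not explode.
\end{assumption}

Let $x^\eps(\tau;x)$ and $x^0(\tau;x)$ be the solutions of \eqref{main} and \eqref{eff} which start at $x$. For $T>0$ set
\[
\Delta_\eps(x,y)=\big\|\cD\, I(x^\eps(\cdot\,;x))-\cD\, I(x^0(\cdot\,;y))\big\|_L^*,
\]
the laws being taken on $C([0,T];\R^d)$. The first law is restricted to the event that $x^\eps$ does not explode on $[0,T]$. Thus $\Delta_\eps$ also bounds the probability of explosion.

\begin{definition}
\emph{Averaging holds at} $x_0\in M$ if for every $T>0$ we have $\Delta_\eps(x,x_0)\to0$ as $\eps\to0$ and $x\to x_0$.
\end{definition}

We now reduce the problem to a compact set. For $R>1$ take a smooth function $\chi:\R^d\to[0,1]$ which equals $1$ for $|J|\le R$ and is positive exactly on the ball $\fB=\{|J|<R+1\}$. Replace $P,B$ by $\chi(I)P$, $\chi(I)B$. This multiplies the coefficients of \eqref{eff} by $\chi(I)$, and solutions of both equations no longer leave the compact set $K=\{|I|\le R+2\}$. We also multiply $V$ by a smooth compactly supported function of $I$, equal to $1$ near $K$. All coefficients are now Lipschitz with compact support, and still $\dv V=0$. We call this the \emph{truncated} system, and denote the corresponding distance by $\Delta^R_\eps$.

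Original and truncated solutions coincide until $|I|$ reaches $R$. Put $p_R(y)=\PP\{\sup_{\tau\le T}|I(x^0(\tau;y))|\ge R-1\}$. Testing with $\min\{1,(\sup|I|-R+1)_+\}$ shows that $|I(x^\eps)|$ reaches $R$ with probability at most $p_R(y)+2\Delta_\eps^R(x,y)$. Hence
\begin{equation}\label{trunc}
\Delta_\eps(x,y)\le5\Delta^R_\eps(x,y)+4p_R(y),\qquad \lim_{R\to\infty}p_R(y)=0 .
\end{equation}
So \emph{to prove convergence on $[0,T]$ we may assume that the system is truncated}, with $R$ as large as we wish. We do this in all the lemmas below and drop the index $R$.

\begin{remark}
If \eqref{conv} holds for all truncated systems, and $\sup_{\tau\le T}|I(x^\eps)|$ is bounded in probability uniformly in $\eps$, then $p_R\to0$. So our assumption on \eqref{eff} follows from the hypotheses of \cite{HKP}.
\end{remark}

\section{Tightness and the averaged equation}\label{s_tight}

\subsection{Limiting pairs}
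Let $\eps_j\to0$ and $x_j\to x_0$ in $K$. Consider the process $I^j=I(x^{\eps_j}(\cdot\,;x_j))$ and the random measure $\Gamma^j=d\tau\,\delta_{x^{\eps_j}(\tau;x_j)}(dx)$ on $[0,T]\times K$. Since $VI=0$, the process $I^j$ has uniformly bounded drift and diffusion. So the pairs $(I^j,\Gamma^j)$ are tight. Every limit in law of a subsequence has the form $(J,\,d\tau\,\mu_\tau(dx))$, where the $\mu_\tau$ are random probability measures and $J(0)=I(x_0)$. We call $(J,\mu)$ a \emph{limiting pair}.

\begin{lemma}\label{l_pair}
Almost surely, for a.e. $\tau$, the measure $\mu_\tau$ is carried by $M_{J(\tau)}$ and is $g^t$-invariant. For every $F\in C^2(\R^d)$ the process
\begin{equation}\label{mart}
F(J(\tau))-\int_0^\tau\mu_s\big(L(F\circ I)\big)\,ds
\end{equation}
is a martingale in the filtration generated by the pair. In particular, $J$ is an It\^o process with the drift $\mu_\tau(LI)$ and the diffusion matrix $A(\tau)=\mu_\tau(\Psi\Psi^t)$.
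\end{lemma}

\begin{proof}
The identity $\int|I(x)-I^j(\tau)|\,d\Gamma^j=0$ passes to the limit, so $\mu_\tau$ is carried by $M_{J(\tau)}$. For smooth $\alpha(\tau)$ and $f(x)$, It\^o's formula for $\alpha f$ shows that $\int\alpha\,Vf\,d\Gamma^j$ is $O(\eps_j)$ in $L^2(\PP)$. Using countable dense families of $\alpha$ and $f$ we find that a.s., for a.e. $\tau$, $\mu_\tau(Vf)=0$ for all $f\in C^1$. On $M_{J(\tau)}$ the flow is a linear one, so this is equivalent to invariance.

The process \eqref{mart} written for $(I^j,\Gamma^j)$ is a martingale. Its values are bounded continuous functionals of the pair, because the time marginal of the measure is always $d\tau$. So the martingale property passes to the limit. The last assertion follows by taking $F$ linear and quadratic.
\end{proof}

\subsection{Uniqueness}

\begin{theorem}\label{t_unique}
For each $x_0\in M$, every weak solution of the averaged equation \eqref{aver} which starts at $I(x_0)$ has the same law as $I(x^0(\cdot\,;x_0))$.
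\end{theorem}

\begin{proof}
In case \eqref{int1} this follows from Lemma~\ref{l_lip}. Consider case \eqref{int2}, first for a truncated system. Let $J$ solve the martingale problem for \eqref{aver} in $I(K)$, with an arbitrary initial law. Let $\nu_\tau$ be the unique $\T^n$-invariant measure on $K$ whose image under $I$ is $\cD J(\tau)$. We claim that
\begin{equation}\label{FP}
\nu_\tau(f)-\nu_0(f)=\int_0^\tau\nu_s(\bar Lf)\,ds\qquad\forall f\in C^2(\R^{2n}).
\end{equation}
By density it suffices to take a polynomial $f$. Since $\nu_s$ is invariant and $\bar L$ commutes with the action, neither side changes when $f$ is replaced by $\lan f\ran$. But $\lan f\ran$ is an invariant polynomial, so it equals $F\circ I$ for a polynomial $F$. For such a function \eqref{FP} is the expectation of the martingale identity for $F(J)$.

We now use the superposition principle (\cite[Theorem 2.6]{Fig}, \cite[Theorem 2.5]{Tre}). It says that a weakly continuous family of probability measures which solves a Fokker--Planck equation with bounded coefficients, degenerate or not, is the family of marginals of a solution of the corresponding martingale problem. So the $\nu_\tau$ are the marginals of a weak solution of \eqref{eff}. By Lemma~\ref{l_lip} they are determined by $\nu_0$.

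Thus $\cD J(\tau)$ is determined by $\cD J(0)$, for every initial law. By \cite[Theorem 4.4.2]{EK} the martingale problem has a unique solution. This also covers solutions on $[0,T]$, since they can be continued by means of \eqref{eff}. Finally, a solution of the non-truncated equation, stopped when $|J|$ reaches $R$, solves the stopped problem for the truncated one. Its law is unique by \cite[Theorem 4.6.1]{EK}, and we let $R\to\infty$.
\end{proof}

Define the mean occupation measure $m^\eps_x$ by $m^\eps_x(f)=\EE\int_0^Tf(x^\eps(\tau;x))\,d\tau$.

\begin{corollary}\label{c_crit}
For a truncated system, $\Delta_{\eps_j}(x_j,x_0)\to0$ if one of the following holds:

(a) for each limiting pair, a.s. $J(\tau)\notin\cR\cap\fB$ for a.e. $\tau$;

(b) each weak limit point of the measures $m^{\eps_j}_{x_j}$ vanishes on $I^{-1}(\cR)$.
\end{corollary}

\begin{proof}
Along a subsequence which defines a limiting pair, $m^{\eps_j}_{x_j}\rightharpoonup\EE\int_0^T\mu_\tau d\tau$. So (b) implies (a). Under (a), for a.e. $\tau$ either $\mu_\tau$ is the Haar measure of $M_{J(\tau)}$, or the coefficients of $L$ vanish on this torus. So $\mu_s$ in \eqref{mart} may be replaced by the average $\lan\cdot\ran$. Then $J$ solves \eqref{aver}, and Theorem~\ref{t_unique} identifies its law.
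\end{proof}

\section{The averaging theorem for an arbitrary noise}\label{s_any}

Let $S_\tau f(x)=\EE f(x^\eps(\tau;x))$ be the semigroup of the truncated system.

\begin{lemma}\label{l_energy}
There is a constant $C$, depending only on the dimensions and the Lipschitz constants of $P$ and $B$, such that for all Borel $f\ge0$ and $p\ge2$,
\begin{equation}\label{Lp}
\|S_\tau f\|_p\le e^{C\tau}\|f\|_p .
\end{equation}
If the coefficients are smooth, then for $u\in C_0^\infty(M)$,
\begin{equation}\label{energy}
\int u\,L_\eps u\,dx\le-\tfrac14\sum_j\|B_ju\|_2^2+C\|u\|_2^2 .
\end{equation}
Here $V$ may be any compactly supported Lipschitz field with $\dv V=0$.
\end{lemma}

\begin{proof}
For a smooth field $b$ we have $\tr(bb^t\nabla^2u)=b(bu)-(\nabla_bb)u$ and $\dv\nabla_bb=b(\dv b)+\tr\big((db)^2\big)$. Integration by parts gives
\[
\int u\tr(bb^t\nabla^2u)=-\|bu\|_2^2-2\int(\dv b)\,u\,bu+\tfrac12\int\Big(\tr\big((db)^2\big)-(\dv b)^2\Big)u^2 .
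\]
No second derivatives of $b$ remain. The first-order part of $L_\eps$ contributes $-\frac12\int u^2\dv P$, since $\dv V=0$. Now \eqref{energy} follows from Young's inequality.

For smooth coefficients and $f\in C_0^\infty$, the function $u=S_\tau f$ belongs to $C_0^\infty$ and solves $\p_\tau u=L_\eps u$. So \eqref{energy} gives \eqref{Lp} with $p=2$. In general we mollify $V,P,B$. This preserves the condition $\dv V=0$ and does not increase the Lipschitz constants. For fixed $\eps$ the functions $S_\tau f$ converge pointwise, and Fatou's lemma applies.

The bound for $f\in C_0^\infty$ means that an initial density $\rho\in L^2$ evolves into a measure with a density of $L^2$-norm at most $e^{C\tau}\|\rho\|_2$. So it extends to Borel $f$. The case $p>2$ follows from Jensen's inequality $(S_\tau f)^{p/2}\le S_\tau(f^{p/2})$.
\end{proof}

\begin{theorem}\label{t_any}
Let $W$ satisfy Anosov's condition. Then for any $T>0$ and any compact set $K_0\subset M$,
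\[
\int_{K_0}\Delta_\eps(x,x)\,dx\to0\quad\text{as }\eps\to0 .
\]
In particular, \eqref{conv} holds if the initial point is independent of the noise and has an absolutely continuous law.
\end{theorem}

\begin{proof}
By \eqref{trunc} and dominated convergence we may assume that the system is truncated and $K_0=K$. The sets
\[
E_i=\{x\in K:\ k\cdot W(I(x))=0\text{ for some }k\in\Z^n,\ 0<|k|\le i\}
\]
are compact, increase with $i$, have zero measure and cover $K\cap I^{-1}(\cR)$. Choose continuous $f_i\ge0$ with $f_i=1$ on $E_i$ and $\|f_i\|_2\le4^{-i}$. By \eqref{Lp} the function $G_\eps(x)=\sum_i2^im^\eps_x(f_i)$ satisfies $\int_KG_\eps\,dx\le C$.

Suppose that the assertion fails. Since $\Delta_\eps\le2$, there are $c>0$ and $\eps_j\to0$ such that $\Delta_{\eps_j}(x,x)\ge c$ on a subset of $K$ of measure at least $c$. This subset contains a point $x_j$ with $G_{\eps_j}(x_j)\le2C/c$. We may assume that $x_j\to x_0$. Every limit point $m$ of $m^{\eps_j}_{x_j}$ satisfies $m(E_i)\le m(f_i)\le2^{1-i}C/c$. As the $E_i$ increase, $m(\bigcup E_i)=0$. By Corollary~\ref{c_crit}, $\Delta_{\eps_j}(x_j,x_0)\to0$. The law of $x^0(\cdot\,;x)$ is continuous in $x$, so $\Delta_{\eps_j}(x_j,x_j)\to0$, a contradiction. The last assertion follows by conditioning on the initial point.
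\end{proof}

\section{Averaging at a given initial point}\label{s_point}

\begin{definition}
A point $x\in M$ is \emph{regular} if at least one of the following holds:

(E) the matrix $B(x)B(x)^t$ is positive definite;

(H) the fields $V,P,B_j$ are $C^\infty$ near $x$, and $V,B_1,\dots,B_m$ together with their iterated Lie brackets span $T_xM$.
\end{definition}

Regular points form an open set. The drift $P$ does not enter the brackets in (H).

\subsection{A gain of integrability}
We use H\"ormander's inequality \cite{Hor} in the following form. Let smooth fields $Y,B_1,\dots,B_m$ and their brackets span the tangent space at all points of a closed ball, and let $\Omega$ be a smaller concentric ball. Set $\|u\|_\cX=\|u\|_2+\sum\|B_ju\|_2$, and let $\|\cdot\|_{\cX^*}$ be the dual norm. Then for some $s>0$,
\begin{equation}\label{horm}
\|u\|_{H^s}\le C\big(\|u\|_\cX+\|Yu\|_{\cX^*}\big),\qquad u\in C_0^\infty(\Omega).
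\end{equation}
The same $s$ and $C$ serve for all collections of fields which are sufficiently close to the given one in $C^\infty$; see \cite[Section 2]{BL}.

\begin{lemma}\label{l_gain}
Let $\Omega$ be an open set whose closure lies in $\{|I|<R\}$ and consists of regular points. Put $\bar S_h=h^{-1}\int_0^hS_\tau\,d\tau$. There are $\kappa>1$ and $C$ such that for all small $\eps$, all $h\in(0,1]$ and all Borel $f\ge0$,
\[
\|\bar S_hf\|_{L^{2\kappa}(\Omega)}\le Ch^{-1}\|f\|_2 .
\]
\end{lemma}

\begin{proof}
By compactness it suffices to work near one regular point. As in Lemma~\ref{l_energy}, we may take $f\in C_0^\infty$ and mollify the coefficients, provided that the bound is uniform in the mollification. Let $u=\bar S_hf$. Then $L_\eps u=h^{-1}(S_hf-f)$, so \eqref{Lp} and \eqref{energy} give
\begin{equation}\label{basic}
\|u\|_2+\|L_\eps u\|_2+\sum_j\|B_ju\|_2\le Ch^{-1}\|f\|_2 .
\end{equation}
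In case (E) this bounds the $H^1$-norm of $u$ near the point.

In case (H) put $Y=V+\eps\big(P-\frac12\sum\nabla_{B_j}B_j\big)$. Near the point the mollified fields $Y,B_j$ are $C^\infty$-close to the original $V,B_j$, if $\eps$ and the mollification parameter are small. So \eqref{horm} holds with uniform constants. For a cut-off function $\zeta$,
\[
Y(\zeta u)=(Y\zeta)u+\eps\zeta L_\eps u-\tfrac\eps2\,\zeta\sum_jB_j(B_ju).
\]
Integrating by parts in the last term we see that $\|Y(\zeta u)\|_{\cX^*}$ is bounded by a constant times the left-hand side of \eqref{basic}. So is $\|\zeta u\|_\cX$, and hence $\|\zeta u\|_{H^s}$. In both cases Sobolev's embedding completes the proof.
\end{proof}

\subsection{The theorem}

\begin{theorem}\label{t_point}
Let $W$ satisfy Anosov's condition, and let $x_0\in M$. Assume that every trajectory on the torus $M_{I(x_0)}$ contains a regular point. Then averaging holds at $x_0$. In particular, it holds if this torus is non-resonant and contains at least one regular point.
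\end{theorem}

\begin{proof}
We truncate with $R>|I(x_0)|+1$. Let $\eps\to0$ and $x_\eps\to x_0$ along a sequence such that $m^\eps_{x_\eps}\rightharpoonup m$. By Corollary~\ref{c_crit} and Anosov's condition it suffices to show that $m$ is absolutely continuous.

{\bf Step 1:} Returning to the regular set.
Trajectories are recurrent, so each forward trajectory on the initial torus meets the regular set. By compactness there are $r\in(0,1)$, a set $\Omega$ as in Lemma~\ref{l_gain}, and a Borel function $s(y)\ge0$ on $U=\{|I-I(x_0)|\le r\}$ with finitely many values $s_1,\dots,s_N$, such that $\Omega$ contains the $r$-ball around $g^{s(y)}y$ for every $y\in U$. Gronwall's lemma in the fast time gives $\EE\operatorname{dist}(x^\eps(\eps s_i;y),g^{s_i}y)^2\le C\eps$. Hence
\begin{equation}\label{miss}
\PP\{x^\eps(\eps s(y);y)\notin\Omega\}\le C\eps,\qquad y\in U.
\end{equation}
Define a sub-Markov operator by $Qf(y)=\one_U(y)\,S_{\eps s(y)}(\one_\Omega f)(y)$. For $f\ge0$ we have $Qf\le\sum_iS_{\eps s_i}(\one_\Omega f)$. So by \eqref{Lp} and Lemma~\ref{l_gain}, $\|Q\bar S_hf\|_{2\kappa}\le Ch^{-1}\|f\|_2$, where we take $C\geq1$. Applying this to $f^{p/2}$ and using Jensen's inequality we get
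\begin{equation}\label{step}
\|Q\bar S_hf\|_{\kappa p}\le(C/h)^{2/p}\|f\|_p,\qquad p\ge2 .
\end{equation}

{\bf Step 2:} A finite iteration.
Fix $\delta\in(0,\frac12)$ and put $h_i=2^{-i}\delta$. Let $\ell$ be the least integer with $\kappa^\ell\ge\eps^{-3}$, so that $\ell=O(\log(1/\eps))$. Set
\[
\cT=(Q\bar S_{h_\ell})\cdots(Q\bar S_{h_2})(Q\bar S_{h_1}).
\]
Using \eqref{step} with $p=2,2\kappa,\dots,2\kappa^{\ell-1}$ we obtain
\[
\|\cT f\|_{2\kappa^\ell}\le C_\delta\|f\|_2,\qquad C_\delta=\prod_{i\ge1}\big(2^iC/\delta\big)^{\kappa^{1-i}}<\infty .
\]
Let $\nu$ be the uniform distribution on the ball of radius $\rho=\exp(-\eps^{-3})$ around $x_\eps$. Since $\rho^{-1/\kappa^\ell}\le e$, H\"older's inequality gives
\begin{equation}\label{nuT}
\nu(\cT f)\le C\|\cT f\|_{2\kappa^\ell}\le C'_\delta\|f\|_2 .
\end{equation}
Let $\tilde x$ be the solution with the initial law $\nu$, driven by the same noise as $x^\eps(\cdot\,;x_\eps)$. The coefficients have Lipschitz constants $O(\eps^{-1})$. So for $\tau\le T$ the mean square distance between these two solutions is at most $Ce^{C/\eps^2}\rho^2$, which tends to $0$. Therefore the mean occupation measure of $\tilde x$ also converges to $m$.

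{\bf Step 3:} The meaning of $\cT$.
We follow $\tilde x$ through $\ell$ consecutive rounds, labelled $i=\ell,\ell-1,\dots,1$. In round $i$ we check that the current point $y$ lies in $U$, wait for the time $\eps s(y)$, check that the new point lies in $\Omega$, and then wait for an independent time, uniformly distributed in $[0,h_i]$. We stop if a check fails. Let $\sigma$ be the total time spent, and $\cG$ the event that no check fails. By the strong Markov property, $\nu(\cT f)=\EE\,\one_\cG f(\tilde x(\sigma))$.

For small $\eps$ we have $\sigma\le\delta+\ell\eps\max s_i\le2\delta$. The actions have bounded drift and diffusion, so $\tilde x$ leaves $U$ before the time $2\delta$ with probability at most $C\delta$. Together with \eqref{miss} this gives $\PP(\cG^c)\le C\delta+C\ell\eps$.

Let $f$ be continuous and compactly supported, $0\le f\le1$. Using the strong Markov property at $\sigma$, and then \eqref{nuT} and \eqref{Lp}, we get
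\[
\EE\int_0^Tf(\tilde x)\,d\tau\le T\,\PP(\cG^c)+2\delta+\nu\Big(\cT\int_0^TS_\tau f\,d\tau\Big)\le C\delta+C\ell\eps+C''_\delta\|f\|_2 .
\]
Since $\ell\eps\to0$, it follows that $m(f)\le C\delta+C''_\delta\|f\|_2$, with $C$ independent of $\delta$. Thus $m(E)\le C\delta$ for each compact set $E$ of zero measure and each $\delta$. So $m$ is absolutely continuous.
\end{proof}

For analytic systems the hypothesis can be read off from the averaged equation.

\begin{corollary}\label{c_russ}
Let $W,B$ be real-analytic and $P$ be smooth. Let the values of $W$ span $\R^n$ (R\"ussmann's condition). If $J_0\notin\cR$ and $\lan\Psi\Psi^t\ran(J_0)>0$, then averaging holds at every point of $M_{J_0}$.
\end{corollary}

\begin{proof}
Anosov's condition holds by analyticity. We check (H) on $M_{J_0}$. In case \eqref{int2} the hypothesis forces all components of $J_0$ to be positive. So in both cases we may use the coordinates $(I,\f)$ over a neighbourhood of $J_0$ in which $\lan\Psi\Psi^t\ran>0$. Below $J$ is any non-resonant point of this neighbourhood.

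Let $\cH(x)$ be the space of values at $x$ of the Lie algebra generated by $V,B_1,\dots,B_m$. By Nagano's theorem \cite{Nag}, $M$ is partitioned into integral manifolds (leaves) of $\cH$, and so $dg^t\,\cH(x)=\cH(g^tx)$. The dimension of $\cH$ is lower semicontinuous and invariant. Hence it is constant on $M_J$, and $\cH$ is continuous there.

We have $dg^t=\mathrm{Id}+tN$, where $N(\xi^I,\xi^\f)=(0,dW\xi^I)$. For $x\in M_J$ take $t_i\to\infty$ with $g^{t_i}x\to x$. If $\xi\in\cH(x)$, then $t_i^{-1}\xi+N\xi\in\cH(g^{t_i}x)$, and in the limit $N\xi\in\cH(x)$. So $\cH$ is constant along trajectories, and therefore equals a fixed space $\cH_J$ on $M_J$. This space contains all the vectors $B_j(x)$, $x\in M_J$, so $dI$ maps it onto $\R^d$.

Call an analytic $\R^n$-valued function $a(I)$ admissible if $(0,a(J))\in\cH_J$ for all $J$ as above. The function $W$ is admissible. Let $a$ be admissible and $x\in M_J$. Near $x$ the map $I$ is a submersion on the leaf through $x$, so non-resonant points are dense there, and the field $Z=(0,a(I))$ is tangent to the leaf. Hence for every $Y$ in the Lie algebra,
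\[
[Y,Z](x)=(0,da\,Y^I)-(a\cdot\p_\f)Y\in\cH_J .
\]
The last term lies in $\cH_J$, since $Y$ takes values in $\cH_J$ on $M_J$. The vectors $Y^I(x)$ fill $\R^d$, so all first derivatives of $a$ are admissible. By induction all derivatives of $W$ are admissible. Together with $W(J_0)$, their values at $J_0$ span $\R^n$. So $\cH_{J_0}$ is the whole tangent space.
\end{proof}

\section{Averaging at all initial points}\label{s_trap}

\subsection{Lipschitz coefficients}

\begin{proposition}\label{p_lip}
In case \eqref{int1} let $W$ satisfy Anosov's condition. Assume that for each $x$ on a resonant torus the columns of the matrices $\Psi(g^tx)$, $t\in\R$, together span $\R^d$. Then averaging holds at every point.
\end{proposition}

\begin{proof}
Let $(J,\mu)$ be a limiting pair. The support of $\mu_\tau$ contains a trajectory, so $\det A(\tau)>0$ for a.e. $\tau$ with $J(\tau)\in\cR\cap\fB$. For a bounded It\^o process with bounded coefficients, Krylov's estimate \cite[Sections 2.2--2.3]{Kry} reads
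\[
\EE\int_0^T(\det A(\tau))^{\frac1{d+1}}f(J(\tau))\,d\tau\le C\|f\|_{L^{d+1}(\R^d)},\qquad f\ge0 .
\]
Taking $f=\one_\cR$ we get condition (a) of Corollary~\ref{c_crit}.
\end{proof}

\subsection{A criterion in the analytic case}
In case \eqref{int2} a \emph{face} is a set $\{J_l=0\text{ for }l\in\fz,\ J_l>0\text{ for }l\notin\fz\}$, where $\fz\subset\{1,\dots,n\}$. In case \eqref{int1} the only face is $\R^d$, and $\fz=\emptyset$. If $\Sigma$ is a submanifold of a face, then $M_\Sigma=I^{-1}(\Sigma)$ is a submanifold of $M$. A vector $\xi$ is tangent to it if and only if $dI\,\xi$ is tangent to $\Sigma$ and the $\bv_l$-components of $\xi$ vanish for $l\in\fz$.

\begin{definition}
Let $\Sigma$ be an analytic submanifold of a face, of any dimension, possibly zero. Denote by $\Sigma'$ the set of $J\in\Sigma$ such that $M_J$ contains a trajectory at all points of which all the fields $B_j$ are tangent to $M_\Sigma$. We call $\Sigma$ a \emph{trap} if $\Sigma'=\Sigma\ne\emptyset$ and $\Sigma\subset\cR_k$ for some $k$.
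\end{definition}

An \emph{angular modification} of $B$ is a noise $\tilde B_j=B_j+\sum_kc_{jk}(x)\p_{\f_k}$ with locally Lipschitz $c_{jk}$. It has the same matrix $\Psi$ and the same sets $\Sigma'$ as $B$. In case \eqref{int1} it is just an arbitrary change of the noise in the $\f$-equation.

\begin{lemma}\label{l_tang}
For any $\Sigma$ as above and any limiting pair, a.s. $J(\tau)\in\Sigma'$ for a.e. $\tau$ such that $J(\tau)\in\Sigma\cap\fB$.
\end{lemma}

\begin{proof}
By the occupation time formula, the quadratic variation of a real continuous semimartingale does not charge its zero set. So for $F\in C^2(\R^d)$, a.s.,
\begin{equation}\label{qv}
\mu_\tau\big(|dF\,\Psi|^2\big)=0\quad\text{for a.e. $\tau$ with }F(J(\tau))=0 .
\end{equation}
Apply this to a countable family of local defining functions of $\Sigma$. We find that for a.e. $\tau$ in question, $dI\,B_j$ is tangent to $\Sigma$ on the support of $\mu_\tau$.

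In case \eqref{int2} we must also consider the $\bv_l$-components $B_j^{(l)}$ of $B_j$. Take $\gamma\in C_0^\infty(\R)$ with $\gamma'(0)=1$, and put $F_\delta(J)=\delta\gamma(J_l/\delta)$. Then
\[
L(F_\delta\circ I)=\gamma'(I_l/\delta)\,LI_l+(2\delta)^{-1}\gamma''(I_l/\delta)\,(\Psi\Psi^t)_{ll}.
\]
Since $(\Psi\Psi^t)_{ll}\le CI_l$, these functions are uniformly bounded. As $\delta\to0$ they converge pointwise to $\frac12\one_{\{I_l=0\}}\sum_j|B_j^{(l)}|^2$, while $F_\delta\to0$ uniformly. Taking expectations in \eqref{mart} we see that $B_j^{(l)}=0$ on the support of $\mu_\tau$ for a.e. $\tau$ with $J_l(\tau)=0$.

The support of $\mu_\tau$ contains a trajectory, and over $\fB$ the truncation only multiplies $B$ by a positive factor. The lemma follows.
\end{proof}

We use the following facts about bounded subanalytic sets \cite{DM}. They are definable in an o-minimal structure, so bounded sets obtained from them and from analytic functions on compact sets by first-order formulas are again subanalytic. Each of them is a finite union of subanalytic analytic manifolds. A subanalytic subset of such a manifold with empty relative interior has smaller dimension. A subanalytic map onto such a manifold has a subanalytic section, which is analytic on a dense open subset.

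\begin{theorem}\label{t_trap}
Let $W$ and $B$ be real-analytic. The following are equivalent.

(i) There are no traps.

(ii) Averaging holds at every point of $M$, for every drift $P$ and every angular modification of $B$ which satisfy Assumption~\ref{a_main}.

If a trap exists, then \eqref{conv} fails for some smooth drift, smooth angular modification and initial point, all independent of $\eps$.
\end{theorem}

Anosov's condition is part of (i): if $k\cdot W\equiv0$, then the open face is a trap.

\begin{proof}
{\bf Step 1:} If $\Sigma$ is bounded and subanalytic, then so is $\Sigma'$.
The matrix function
\[
G(x)=\int_0^1O_{tW}^{-1}\,(BB^t)(g^tx)\,O_{tW}\,dt,\qquad W=W(I(x)),
\]
is analytic. By analyticity in $t$, its range is the span of the vectors $O_{tW}^{-1}B_j(g^tx)$ with $t\in\R$ and $1\le j\le m$. The manifold $M_\Sigma$ is $\T^n$-invariant. So all $B_j$ are tangent to it along the trajectory of $x\in M_\Sigma$ if and only if the range of $G(x)$ lies in $T_xM_\Sigma$. Such points $x$ form a subanalytic set $E_\Sigma$, and $\Sigma'=I(E_\Sigma)$.

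{\bf Step 2:} (i) implies (ii).
Take a limiting pair for any of the systems in (ii). We show by induction on $\dim E$ that $J$ a.s. spends zero time in every subanalytic set $E\subset\cR_k\cap\fB$. For $E=\emptyset$ this is clear. Otherwise we decompose $E$ into finitely many subanalytic analytic manifolds $\Sigma$, each lying in a face. The set $\Sigma'$ has empty interior in $\Sigma$, because this interior would be a trap. So $\Sigma'$ is empty or has smaller dimension, and $J$ spends zero time in it. By Lemma~\ref{l_tang}, $J$ spends zero time in $\Sigma$. This completes the induction. Now take $E=\cR_k\cap\fB$ for all $k$ and apply Corollary~\ref{c_crit}.

{\bf Step 3:} An invariant manifold over a trap.
Let $\Sigma$ be a trap. Its non-empty open subsets are traps as well. So we may assume that $\Sigma$ is connected, bounded and subanalytic, and that there is an analytic section $\Sigma\ni J\mapsto x(J)\in E_\Sigma\cap M_J$.

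Let $\Lambda$ be the lattice of those $k\in\Z^n$ which vanish on $\fz$ and satisfy $k\cdot W\equiv0$ on $\Sigma$. It is non-zero. Choose a basis $k^1,\dots,k^r$ of it and put $\psi=(k^1\cdot\f,\dots,k^r\cdot\f)\in\T^r$. For $J$ outside a countable union of proper analytic subsets of $\Sigma$, the only resonances on $M_J$ are those from $\Lambda$. For such $J$, by Kronecker's theorem, the trajectory of $x(J)$ is dense in $M_J\cap\{\psi=a(J)\}$, where $a(J)=\psi(x(J))$. By continuity, the fields $B_j$ are tangent to $M_\Sigma$ at all points of the manifold
\[
Z=\{x\in M_\Sigma:\ \eta(x)=0\},\qquad\eta=\psi-a\circ I .
\]

Fix $J_0\in\Sigma$ and a small open ball $U\subset\R^d$ around it, such that $\Sigma\cap U$ is closed in $U$ and the angles $\f_l$, $l\notin\fz$, are defined over $U$. Extend $a$ smoothly to $U$. Let $\zeta\in C_0^\infty(U)$ equal $1$ on a smaller open ball $U'\ni J_0$. Choose constant combinations $Y_1,\dots,Y_r$ of the $\p_{\f_l}$ with $Y_i\psi_{i'}=\delta_{ii'}$. Choose an index $l\notin\fz$ and a smooth field $e$ over $U$ with $eI_l=1$. For $c\in\{0,1\}$ set
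\begin{align*}
\tilde B_j&=B_j-\zeta(I)\sum_i(B_j\eta_i)\,Y_i,\\
P^c&=\zeta(I)\Big(\tfrac12\sum_j\nabla_{\tilde B_j}\tilde B_j+c\,(1-\cos\eta_1)\,e\Big)-h(I)\nabla_x|I|^2 .
\end{align*}
Here the smooth function $h\ge0$ vanishes on $U$ and grows so fast that $\bar L|I|^2$ is bounded above for both values of $c$. Then Assumption~\ref{a_main} holds.

{\bf Step 4:} Failure of averaging.
Over $U'$ we have $\tilde B_j\eta=0$, so the fields $\tilde B_j$ are tangent to $Z$ there. So is $V$, by the definition of $\Lambda$. The Stratonovich drift over $U'$ is $\eps^{-1}V+c(1-\cos\eta_1)e$, and its second term vanishes on $Z$. Hence, until the actions leave $U'$, the solution which starts at $x(J_0)$ stays in $Z$ and does not depend on $c$.

Suppose that \eqref{conv} holds for these solutions for both values of $c$ and all $T$. Then the laws of the two averaged solutions $J^c$ agree on the open set $\mathcal O_T$ of paths which stay in $U'$ during $[0,T]$. The probability of leaving $U'$ is $O(T^2)$. So, as $T\to0$,
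\[
T^{-1}\,\EE\,\one_{\mathcal O_T}(J^c)\big(J^c_l(T)-J^c_l(0)\big)
\]
tends to the $l$-th component of the averaged drift at $J_0$. This component is therefore the same for $c=0$ and $c=1$. But the two values differ by $\lan1-\cos\eta_1\ran=1$. So \eqref{conv} fails for at least one $c$.
\end{proof}

\begin{example}\label{e_traps}
Let $W$ and $B$ be analytic.

1) In case \eqref{int1} let $\Psi$ be a single constant column $e$. A trap is everywhere tangent to $e$, so it contains a segment parallel to $e$. Hence there are no traps if no function $k\cdot W$, $k\ne0$, vanishes on a whole line parallel to $e$.

2) In case \eqref{int2} write $\bv_k=(p_k,q_k)$ and let $B_k=\p_{p_k}$, $1\le k\le n$. These fields are not all tangent to $M_\Sigma$ if $\fz\ne\emptyset$. If the frequencies $W_k$ do not vanish, a trap in the open face is tangent to all coordinate directions, so it is open. Thus under Anosov's condition there are no traps.

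3) In case \eqref{int1} let $d=n=1$ and $W(I)=I$. A trap exists if and only if $\Psi(0,\f)=0$ for some $\f$. So non-degeneracy of the averaged diffusion is not enough at resonant initial points; compare Corollary~\ref{c_russ}.
\end{example}

Theorems~\ref{t_point} and~\ref{t_trap} suggest a common generalisation: averaging should hold everywhere if no leaf of the Lie algebra generated by $V,B_1,\dots,B_m$ lies in a set $\{k\cdot W=0\}$. This is false.

\begin{example}\label{e_counter}
Let $d=3$, $n=2$, $I=(y,u,z)$, and
\[
W=(y+\sqrt2\,u,\ u),\qquad B_1=\p_{\f_1}-z\p_y,\qquad B_2=\sin^8\!\f_1\,\p_u,\qquad P=p(\f)\p_y .
\]
Here $p$ is a smooth function on $\T^2$ which near $\f=0$ equals $\psi:=\f_1-\sqrt2\,\f_2$. For $k\neq0$ we have
\[
B_1^iB_2(k\cdot W)=(\sqrt2\,k_1+k_2)\,\p_{\f_1}^i\sin^8\!\f_1 .
\]
At each point this is non-zero for some $i\le8$, so no leaf lies in a resonance.

Start at $y=u=0$, $\f=0$, $z=\sqrt\eps$. While $\f$ is small,
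\[
d\psi=\eps^{-1}y\,d\tau+d\beta_1,\qquad dy=\psi\,d\tau-\sqrt\eps\,d\beta_1 .
\]
So $s=y+\sqrt\eps\,\psi$ satisfies $ds=\eps^{-1/2}s\,d\tau$ and stays zero. Then $d\psi=-\eps^{-1/2}\psi\,d\tau+d\beta_1$. The maximal modulus of this Ornstein--Uhlenbeck process on $[0,1]$ is of order $\eps^{1/4}|\log\eps|^{1/2}$ in probability.

Let $\sigma$ be the minimum of $1$ and the first time when $|\psi|$ or $|\f_2|$ reaches $\eps^{1/5}$. Up to this time $|\f_1|\le3\eps^{1/5}$, so $\EE\sup_{\tau\le\sigma}u^2\le C\eps^{16/5}$. With probability tending to one we thus have $|u|\le\eps^{3/2}$ and $|\f_2|\le\eps^{1/2}$ on $[0,\sigma]$, and $\sigma=1$. So the actions tend to $0$ on $[0,1]$. But in the averaged equation $u$ is a non-trivial Brownian motion. Hence averaging does not hold at the origin.
\end{example}

\section{Chains of oscillators}\label{s_chain}

Let $\Theta\subset\{1,\dots,n\}$ be the set of thermostated sites. Consider in $\R^{2n}$ the system
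\begin{equation}\label{chain}
d\bv_k=\Big(\eps^{-1}\omega_k(I_k)\bv_k^\perp+(\nabla_{\bv_k}h(x))^\perp+D_k(\bv_k)\Big)d\tau+b_k(\bv_k)\,d\beta_k,
\end{equation}
where $h\in C^2(\R^{2n})$, the planar fields $D_k,b_k$ are locally Lipschitz, and $D_k=b_k=0$ for $k\notin\Theta$. A resonance between sites outside $\Theta$ is a trap, so Theorem~\ref{t_trap} does not apply. Instead we use an observation familiar from Nekhoroshev's theory: for a convex unperturbed Hamiltonian, a resonant Hamiltonian drift is transversal to the resonance.

\begin{theorem}\label{t_chain}
Let $\omega_k\in C^2[0,\infty)$ satisfy $\omega_k>0$ and $\omega_k'>0$ on $(0,\infty)$. For $k\in\Theta$ assume that $\bv\cdot b_k(\bv)$ does not vanish identically on any circle $|\bv|=\mathrm{const}>0$. Then averaging holds for \eqref{chain} at every point. In the limit the actions $I_k$, $k\notin\Theta$, are constant, while the others are independent diffusions whose laws do not depend on $h$.
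\end{theorem}

\begin{proof}
Let $(J,\mu)$ be a limiting pair. All statements below hold a.s. for a.e. $\tau$. Since $\omega_k>0$, the projection of $\mu_\tau$ to each $\bv_k$-plane is rotation invariant. So the terms with $D_k$ and $b_k$ contribute to \eqref{mart} exactly their averages. The Hamiltonian term adds to the drift of $J$ the vector $\xi(\tau)$ with components $\xi_l=-\chi(J)\mu_\tau(\p_{\f_l}h)$, and adds nothing to \eqref{aver}. By Theorem~\ref{t_unique} it remains to show that $\xi=0$. We may assume that $J(\tau)\in\fB$. Note that $\xi_l=0$ if $J_l=0$.

Let $\Lambda(\tau)=\{k:J(\tau)\in\cR_k\}\cup\{0\}$. By Kronecker's theorem $\mu_\tau$ is invariant under $\Phi_\theta$ for all $\theta\in\R^n$ orthogonal to $\Lambda(\tau)$. Hence $\theta\cdot\xi=0$ for these $\theta$. That is, $\xi$ lies in the real span of $\Lambda(\tau)$.

If $k_l\ne0$ for some $l\in\Theta$, then for $F=k\cdot W$ and $J(\tau)\in\cR_k\cap\fB$,
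\[
\mu_\tau\big(|dF\,\Psi|^2\big)\ge\chi(J)^2k_l^2\,\omega_l'(J_l)^2\,\big\lan(\bv_l\cdot b_l)^2\big\ran>0 .
\]
By \eqref{qv} the process $J$ spends zero time in $\cR_k\cap\fB$. So all $k\in\Lambda(\tau)$ vanish on $\Theta$.

For $k$ vanishing on $\Theta$, the function $\tau\mapsto k\cdot W(J(\tau))$ is Lipschitz, with the derivative $\sum_lk_l\omega_l'(J_l)\xi_l$. The derivative of a Lipschitz function vanishes a.e. on its zero set. So this sum is zero for all $k\in\Lambda(\tau)$, and by linearity for $k=\xi$. Thus $\sum_l\omega_l'(J_l)\xi_l^2=0$, and $\xi=0$. The description of the limit follows, since \eqref{aver} is the same as for $h=0$, when the sites are decoupled.
\end{proof}

\begin{example}
Let $Q(q)=a_1q+a_3q^3$ with $a_1,a_3>0$, let $U\in C^2(\R^n)$, and let $\Theta=\{1,n\}$. In the fast time consider the chain $dq_k=p_k\,dt$,
\[
dp_k=-\big(Q(q_k)+\eps\p_{q_k}U(q)\big)dt+\one_{\{k\in\Theta\}}\big(-\eps\gamma_kp_k\,dt+\sqrt{2\eps\gamma_kT_k}\,d\beta_k\big),
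\]
where $\gamma_k,T_k>0$. The canonical change of variables from \cite[Appendix B]{HKP}, applied at each site, brings it to the form \eqref{chain}. The period of the oscillation with amplitude $r$ is
\[
4\int_0^{\pi/2}\big(a_1+\tfrac12a_3r^2(1+\sin^2s)\big)^{-1/2}ds .
\]
Its derivative in $r>0$ is negative, so $\omega_k'>0$. For $k\in\Theta$ we have $\bv_k\cdot b_k=\sqrt{2\gamma_kT_k}\,p_k/\omega_k$. The unperturbed energy $H_0$ satisfies $\bar LH_0\le\sum_{k\in\Theta}\gamma_kT_k$, so Assumption~\ref{a_main} holds. Thus Theorem~\ref{t_chain} applies. For every initial state, resonant or not, the energies of the inner particles are asymptotically constant on time intervals of order $\eps^{-1}$.
\end{example}

\section{Mixing and uniform convergence}\label{s_mix}

In this section the system is not truncated.

\begin{theorem}\label{t_mix}
Assume that:

(1) averaging holds at every point of $M$;

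(2) the solutions $x^\eps(\cdot\,;x_0)$ do not explode, and the laws of $x^\eps(\tau;x_0)$, $\tau\ge0$, $0<\eps\le1$, form a tight family;

(3) there is a measure $\mu^0$ such that $\|\cD\, I(x^0(\tau;x))-\mu^0\|_L^*\to0$ as $\tau\to\infty$, uniformly for $x$ in compact sets.

Then
\[
\lim_{\eps\to0}\,\sup_{\tau\ge0}\big\|\cD\, I(x^\eps(\tau;x_0))-\cD\, I(x^0(\tau;x_0))\big\|_L^*=0 .
\]
\end{theorem}

\begin{proof}
Fix $\delta>0$. Choose a compact set $K_0\ni x_0$ which carries mass at least $1-\delta$ of each law in (2). Then choose $T$ such that the distance in (3) is at most $\delta$ for $\tau\ge T$ and $x\in K_0$. The law of $x^0(\cdot\,;x)$ is continuous in $x$. So by (1) and compactness, $\sup_{x\in K_0}\Delta_\eps(x,x)\le\delta$ for small $\eps$. This settles the times $\tau\le T$. For $\tau>T$ the Markov property at the time $\tau-T$ gives
\[
\big\|\cD\, I(x^\eps(\tau;x_0))-\mu^0\big\|_L^*\le2\delta+\sup_{x\in K_0}\big\|\cD\, I(x^\eps(T;x))-\mu^0\big\|_L^*\le4\delta .
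\]
The law of $I(x^0(\tau;x_0))$ is within $\delta$ of $\mu^0$, and the assertion follows.
\end{proof}

Conditions (2) and (3) follow from the moment and mixing hypotheses of \cite[Theorem 10.4]{HKP}. Condition (1) is provided by any of Theorems~\ref{t_point}, \ref{t_trap} and Proposition~\ref{p_lip}; in particular, it holds for the degenerate noises in items 1) and 2) of Example~\ref{e_traps}.

\end{document}
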